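# Multi-soliton collisions, resonant waves and solitons on periodic backgrounds in the (2+1)-dimensional Kundu–Mukherjee–Naskar model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kundu–Mukherjee–Naskar (KMN) equation has bright, dark and elliptic travelling waves with many free parameters. We determine which of its solitons can be combined into exact N-soliton solutions. For every N ≥ 2 there are exactly two families, both for bright solitons and for dark solitons in Hirota form. One is the known family inherited from the nonlinear Schrödinger hierarchy. The other consists of steadily translating Pfaffian patterns. We construct it by a Darboux transformation that acts on an arbitrary steady background. The same transformation gives shape-changing bright collisions, resonant Y-shaped dark solitons, and solitons on cn, dn and sn waves. We also prove that the equation has no uniformly moving dromion or doubly localized breather on the zero background.

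## 1. Introduction

Solitary waves occur in many models of optics, hydrodynamics and plasma physics, but only in special models do they survive collisions. In two space dimensions a line soliton has a direction as well as an amplitude and a speed, so survival is a strong requirement. Here we examine it for the KMN equation

$$iq_t+q_{xy}+2iq(q\bar q_x-\bar q q_x)=0,\tag{1}$$

which was proposed for oceanic rogue waves [2] and for ion-acoustic waves in a magnetized plasma [3]. The bar denotes complex conjugation. The nonlinear term equals $4Jq$, where $J=\operatorname{Im}(\bar qq_x)$ is the current.

Singh, Mukherjee, Sakkaravarthi and Murugesan [1] obtained bright, dark, singular and Jacobi elliptic waves of (1). They left open the construction of multi-bright and multi-dark solitons and the search for nontrivial interactions. Single-phase waves are also studied in [7,8], and curved waves containing an arbitrary function in [9].

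To our knowledge, the explicit multi-soliton and higher rogue wave solutions found so far [3–6] rest on the Zakharov–Shabat spectral problem. The reason is that, for real $\sigma$ and $b$, every common solution of the nonlinear Schrödinger (NLS) and modified KdV equations

$$q_y=i\sigma q_{xx}-2i|q|^2q+ibq,\qquad q_t=-\sigma q_{xxx}+6|q|^2q_x-bq_x\tag{2}$$

solves (1). In [3,4] the corresponding restriction on the wave numbers of a two-soliton solution is introduced as a simplification. Kundu and Mukherjee [4] also asked whether (1) has exponentially localized, dromion-like solutions.

Our objective is to settle these questions. We prove that a restriction on the wave numbers is unavoidable, and that there is exactly one alternative to (2). In the alternative family the whole pattern translates along the $x$ axis. It contains interactions that the scalar NLS equation does not have.

The steady reduction behind this family turns out to be the $Sp(1)$-invariant massive Thirring-like model of Tsuchida [10]. Its integrability, and its bright solitons with an internal degree of freedom, are due to him. A related third-order flow and its Pfaffian solutions appear in [11,12]. Our Darboux transformation is a reduction of the iterated Moutard transformation [13]. What we add is the link with (1), the two classification theorems, the regularity and collision results, the solutions on nonzero backgrounds, and the nonexistence theorem.

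Section 2 derives the Darboux transformation. Sections 3 and 4 classify the bright and dark multi-solitons. Section 5 treats elliptic backgrounds, Section 6 treats doubly localized waves, and Section 7 concludes.

## 2. Steady Wave Reduction and Darboux Transformation

For real $c$ and $\omega$, put

$$q=e^{i(cy-\omega t)}\,U(x-ct,y).\tag{3}$$

We identify $U=U_1+iU_2$ with the row vector $(U_1,U_2)$ and write $[a,b]=a_1b_2-a_2b_1$. Equation (1) becomes

$$U_{xy}+WU=0,\qquad W=\omega+4[U,U_x].\tag{4}$$

For $\omega\ne0$ this is the model of [10] up to scaling. Every travelling wave of [1] whose profile depends on $x$ has the form (3), as we verify in Section 5.

In calculations we allow vectors in $\mathbb C^2$ and write $a^\pm=a_1\pm ia_2$. When $U$ is a real vector, the physical field is $U^+$.

### 2.1. Linear system

For a scalar $\psi$, a row vector $\chi$ and a constant $\lambda\neq0$, consider

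$$\begin{aligned}\lambda\psi_x&=-\omega\psi+2[U_x,\chi],&\chi_x&=2\psi U_x,\\ \psi_y&=\lambda\psi-2[U,\chi],&\chi_y&=2\psi_yU.\end{aligned}\tag{5}$$

Differentiating the equation for $\psi_y$ gives $(\psi_y)_x=-W\psi$. With $\mathcal E=U_{xy}+WU$ we then find

$$(\chi_x)_y-(\chi_y)_x=2\psi\,\mathcal E,\qquad \lambda\big((\psi_x)_y-(\psi_y)_x\big)=2[\mathcal E,\chi].$$

So (5) is compatible exactly when (4) holds, with no further constraint.

### 2.2. The transformation

Let $U$ solve (4). Let $(\psi_j,\chi_j)$, $j=1,\dots,L$, solve (5) with parameters $\lambda_j$ such that $\lambda_i+\lambda_j\ne0$ for all $i,j$. Denote by $\Psi$ the column of the $\psi_j$ and by $G$ the $L\times2$ matrix with rows $\chi_j$. Define

$$M_{ij}=\frac{2\big(\lambda_i\psi_i\psi_j+[\chi_i,\chi_j]\big)}{\lambda_i+\lambda_j},\qquad \tilde U=U-\Psi^TM^{-1}G.\tag{6}$$

**Theorem 1.** *Wherever $\det M\neq0$, the function $\tilde U$ solves (4) with the same $\omega$, and $\tilde W=W+(\log\det M)_{xy}$.*

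*Proof.* Put $\Gamma_{ij}=[\chi_i,\chi_j]$ and $\Lambda=\operatorname{diag}(\lambda_j)$. From (5),

$$\partial_x\Gamma_{ij}=\lambda_j\psi_i\psi_{j,x}-\lambda_i\psi_{i,x}\psi_j,\qquad \partial_y\Gamma_{ij}=\lambda_j\psi_{i,y}\psi_j-\lambda_i\psi_i\psi_{j,y}.$$

Together with (6), this gives

$$M_x=2\Psi\Psi_x^T,\quad M_y=2\Psi_y\Psi^T,\quad M+M^T=2\Psi\Psi^T,\quad M\Lambda-\Lambda M^T=2\Gamma .$$

Let $a=\Psi^TM^{-1}$, $b=\Psi_x^TM^{-1}$ and $s=a\Psi$. Taking determinants in $-M^T=M-2\Psi\Psi^T$ shows that $1-2s=(-1)^L$. Call this sign $e$. Then $a_x=eb$ and $(M^{-1}G)_y=2M^{-1}\Psi_y\tilde U$, so

$$\tilde U_x=e(U_x-bG),\qquad \tilde U_{xy}=-e(W+2b\Psi_y)\tilde U.\tag{7}$$

With brackets taken row by row,

$$e[\tilde U,\tilde U_x]=[U,U_x]-b[U,G]+a[U_x,G]+a\Gamma b^T .$$

Here $2[U,G]=\Lambda\Psi-\Psi_y$, $\;2[U_x,G]=\Lambda\Psi_x+\omega\Psi$, and $2a\Gamma b^T=b\Lambda\Psi-a\Lambda\Psi_x$. The terms containing $\Lambda$ cancel. Since $e+2s=1$, what remains is

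$$\tilde W=\omega+4[\tilde U,\tilde U_x]=e(W+2b\Psi_y).$$

By (7), $\tilde U$ solves (4). Finally, $(\log\det M)_x=2b\Psi$, and its $y$ derivative is $-2sW+2eb\Psi_y=\tilde W-W$. ∎

For $L=1$ the formula is $\tilde U=U-\chi/\psi$. For even $L$, introduce the skew matrix $\Omega=M-\Psi\Psi^T$ and its Pfaffian $\tau=\operatorname{Pf}\Omega$. Since $\Psi^T\Omega^{-1}\Psi=0$, we have $\det M=\tau^2$ and, for each component of $U$,

$$\tilde U=U-\Psi^T\Omega^{-1}G=\frac1\tau\operatorname{Pf}\begin{pmatrix}\Omega&G-\Psi U&\Psi\\ *&0&U\\ *&*&0\end{pmatrix}.\tag{8}$$

The entries marked $*$ are fixed by skew symmetry.

## 3. Bright Multi-Soliton Solutions

The bright soliton of [1] can be written as

$$q=\frac{e^\eta}{1+\frac{p}{2kl}|e^\eta|^2}=\sqrt{\frac{kl}{2p}}\;\operatorname{sech}\xi\;e^{i\theta},\qquad \eta=Px+Qy+iPQt+\eta^0.\tag{9}$$

Here $P=k+ip$, $Q=l+in$, $k>0$ and $lp>0$. Also $\theta=\operatorname{Im}\eta$, and $\xi-\operatorname{Re}\eta$ is constant. Each soliton determines unique real pairs $(\sigma,b)$ and $(c,\omega)$ such that

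$$Q=i\sigma P^2+ib=ic-\frac{\omega}{P}.\tag{10}$$

Explicitly,

$$\sigma=-\frac{l}{2kp},\quad b=n-\sigma(k^2-p^2),\quad c=n+\frac{lp}{k},\quad \omega=-\frac{l(k^2+p^2)}{k}.$$

Take $N\geq2$ solitons with distinct $(P_j,Q_j)$. We say that they **collide elastically** if there is a smooth function $R$, defined near the coordinate axes of $\mathbb C^N$, with the following properties.

1. For all complex phases $\eta_j^0$, the function $q=R(e^{\eta_1},\dots,e^{\eta_N})$ solves (1) wherever it is defined.
2. On the $i$th axis, $R$ is the $i$th soliton (9).
3. On that axis, the first-order term of $R$ in any other variable $e^{\eta_j}$ has the form
$$\alpha\,e^{\eta_j}+\bar\beta\,e^{2i\theta_i+\bar\eta_j}.\tag{11}$$
Here $\alpha$ and $\beta$ are functions of $T=\tanh\xi_i$, holomorphic near $[-1,1]$, with $\alpha(-1)=1$ and $\beta(\pm1)=0$.

The third property says that the tail of soliton $j$ emerges from soliton $i$ as a multiple of itself, with no other exponential wave.

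This definition assumes no bilinear equation. It includes every solution of Hirota form

$$q=\frac{\sum_je^{\eta_j}+\sum_{|I|=|K|+1\ge2}g_{IK}\,e^{\eta_I+\bar\eta_K}}{1+\sum_{|I|=|K|\ge1}f_{IK}\,e^{\eta_I+\bar\eta_K}},\qquad \eta_I=\sum_{j\in I}\eta_j,\tag{12}$$

where $I$ and $K$ are subsets of $\{1,\dots,N\}$. Indeed, (1) forces the coefficient of $|e^{\eta_i}|^2$ in the denominator to be $p_i/(2k_il_i)$. Then $\alpha$ is a quadratic polynomial in $T$, and $\beta$ is a multiple of $1-T^2$.

### 3.1. The collision condition

Fix $i\ne j$ and drop the index $i$. Put

$$\kappa=\frac{P_j-ip}{k},\quad \mu=\frac{Q_j-in}{l},\quad \epsilon=\frac{ik}{p},\quad S^2=1-T^2,\quad s=\alpha+\beta,\quad d=\beta-\alpha.$$

A prime denotes $\partial_\xi=S^2\partial_T$.

The expression (11) solves the linearization of (1) about (9). Since $\eta_j^0$ is arbitrary, the terms in $e^{\eta_j}$ and $e^{\bar\eta_j}$ separate. This gives

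$$\begin{aligned}&\alpha''+(\kappa+\mu)\alpha'+2S^2\alpha+w=0,\\&\beta''+(\kappa+\mu)\beta'+2S^2\beta+2(\kappa\mu-1)\beta+w=0,\\&w=S^2\big[2s+\epsilon\big(d'+(\kappa+T)d\big)\big].\end{aligned}\tag{13}$$

The difference and the sum of the first two equations are

$$d''+(\kappa+\mu)d'+2S^2d+(\kappa\mu-1)(s+d)=0,\tag{14}$$

$$s''+(\kappa+\mu)s'+6S^2s+2\epsilon S^2\big(d'+(\kappa+T)d\big)+(\kappa\mu-1)(s+d)=0.\tag{15}$$

*The solution is polynomial in $T$.* The only finite singular points of this linear system are $T=\pm1$. A solution holomorphic near $[-1,1]$ therefore extends to an entire function. For large $|T|$, the vector $Y=(s,\,s'/T,\,Td,\,d')$ satisfies $|T\partial_TY|\le C|Y|$ by (14) and (15). Hence $s$ and $d$ have polynomial growth, and so they are polynomials.

*The degrees are small.* The leading term of $(T^m)''$ is $m(m+1)T^{m+2}$. Suppose that $m=\deg d\ge2$. Then $d''+2S^2d$ has degree $m+2$, so (14) forces $\deg s=m+2$. But then $s''+6S^2s$ has degree $m+4$, while all other terms of (15) have lower degree. This is impossible, so $\deg d\le1$.

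It follows that $d'+(\kappa+T)d$ has degree at most one, and (15) gives $\deg s\le2$. Since $\beta(\pm1)=0$, we conclude that $\beta=\beta_0S^2$ with $\beta_0$ constant.

*The solvability condition.* Write $d_\pm=d(\pm1)$. Divide the second equation of (13) and equation (14) by $S^2$, and put $T=\pm1$. We obtain the three equations

$$\begin{aligned}&\big(2-\epsilon(\kappa\pm1)\big)d_\pm=2(1\mp\kappa)(1\mp\mu)\beta_0,\\&(2+\kappa+\mu)d_++(2-\kappa-\mu)d_-+4(\kappa\mu-1)\beta_0=0.\end{aligned}$$

Since $d_-=-1$, their determinant vanishes. Up to a nonzero numerical factor it equals

$$(2-\epsilon\kappa)(2-\kappa^2-\mu^2)+(\kappa\mu-1)\big[\epsilon(\kappa+\mu)+(2-\epsilon\kappa)^2-\epsilon^2\big],$$

which factorizes as

$$-\big[2\mu-2\kappa+\epsilon(\kappa^2-1)\big]\,\big[(1-\epsilon\kappa)\mu-\kappa+\epsilon\big].\tag{16}$$

The first factor vanishes exactly when $Q_j=i\sigma_iP_j^2+ib_i$. The second vanishes exactly when $Q_j=ic_i-\omega_i/P_j$. Thus any two of the solitons share either $(\sigma,b)$ or $(c,\omega)$.

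Suppose that two solitons have different $(\sigma,b)$. They then share $(c,\omega)$. Any third soliton differs in $(\sigma,b)$ from at least one of them, so it has the same $(c,\omega)$ too. Hence one alternative holds for all $N$ solitons at once.

The two alternatives exclude each other. If both held, (10) would show that every $P_j/i$ is a root of the real cubic $\sigma z^3+(c-b)z+\omega$. Such a cubic has at most one root in the open lower half-plane, so the solitons would coincide.

### 3.2. The two families

If $(\sigma,b)$ is common, then $\sigma<0$ and (2) is focusing. Hirota's N-envelope-soliton formula [14] has the form (12), with the same coefficients for both equations in (2). It therefore solves (1).

If $(c,\omega)$ is common, apply (8) with $U=0$ and $L=2N$. For $j\le N$ take

$$\lambda_j=-\omega/P_j,\qquad \psi_j=X_j=e^{P_jx+\lambda_jy+\delta_j},\qquad \chi_j\in\mathbb C^2\ \text{constant}.$$

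For the index $N+j$ take the complex conjugate data. All $\operatorname{Re}\lambda_j$ have the sign of $-\omega$, so Theorem 1 applies. We obtain the real solution

$$\tilde U=-\Psi^T\Omega^{-1}G,\qquad \Omega_{ij}=\frac{(\lambda_i-\lambda_j)\psi_i\psi_j+2[\chi_i,\chi_j]}{\lambda_i+\lambda_j}.\tag{17}$$

We call $\chi_j$ the polarization of the $j$th soliton.

Choose the circular polarization $\chi_j=\frac12(1,i)$ for all $j\le N$. The constant part of $\Omega$ then has zero diagonal blocks. Its upper right block is the invertible Cauchy matrix $-i/(\lambda_i+\bar\lambda_j)$.

Both Pfaffians in (8) have degree at most one in each $X_j$ and each $\bar X_j$. Under the rotation $X_j\mapsto e^{i\vartheta}X_j$ of all the $X_j$, the function $\tau$ is invariant and $\tilde U^+$ is multiplied by $e^{i\vartheta}$. The prefactor in (3) can therefore be absorbed into the $X_j$. By (10), this turns them into multiples of $e^{\eta_j}$.

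The linear part of $\tilde U^+$ is $-\sum_jv_jX_j$, where $\sum_j iv_j/(\bar\lambda_m+\lambda_j)=1$ for $m=1,\dots,N$. The rational function $1-\sum_jiv_j/(z+\lambda_j)$ has $N$ zeros, hence $N$ poles, so no $v_j$ vanishes. After shifting the $\delta_j$, the solution has exactly the form (12). We have proved the following.

**Theorem 2.** *For $N\ge2$, distinct bright solitons (9) collide elastically if and only if one of the following mutually exclusive conditions holds:*

* *(A) they all have the same $(\sigma,b)$;*
* *(B) they all have the same $(c,\omega)$.*

*In case (B) an N-soliton solution is given by (3) and (17) with circular polarizations.*

Each family has $2N+2$ real wave parameters, compared with $4N$ for unrestricted solitons. In particular, a generic pair of the solitons of [1] has no two-soliton solution of Hirota form. Equation (1) alone is therefore not integrable in Hirota's sense. Family (B) cannot come from (2), because its exponentials do not lie on a common dispersion curve of (2).

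### 3.3. Bounded solutions

Theorem 2 does not exclude zeros of $\tau$ in the interaction region. To rule them out, write $i\Omega_{i,N+j}=K_{ij}+H_{ij}X_i\bar X_j$, with the Hermitian matrices

$$K_{ij}=\frac{2i[\chi_i,\bar\chi_j]}{\lambda_i+\bar\lambda_j},\qquad H_{ij}=\frac{P_i-\bar P_j}{i(P_i+\bar P_j)}.$$

**Proposition 3.** *If $-\omega K$ and $-\omega H$ are positive definite, then (17) is smooth and bounded for all phases $\delta_j$. For every $N$, this condition holds on a nonempty open set of parameters that includes circular polarizations.*

*Proof.* For columns $v=(z,\bar z)$ and $\hat v=(z,-\bar z)$ with $z\in\mathbb C^N$, skew symmetry gives

$$|\hat v^T\Omega v|=2\Big|\sum_{i,j}(K_{ij}+H_{ij}X_i\bar X_j)z_i\bar z_j\Big|\ge C^{-1}\sum_j(1+|X_j|^2)|z_j|^2 .$$

The kernel of $\Omega$ is invariant under $(z,w)\mapsto(\bar w,\bar z)$, so it is spanned by vectors of the form $v$. Hence the kernel is zero.

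Each column of $\Omega^{-1}G$ also has the form $v$. For such a column the left side above is at most $C|z|$. Thus all $z_j$ and $X_jz_j$ are bounded, and so is $\tilde U$.

For circular polarizations, $-\omega K$ is a positive definite Cauchy matrix. Fix distinct $p_j$ with the sign of $-\omega$, and let the $k_j$ be small. The diagonal entries $p_j/k_j$ of $H$ become large while the other entries stay bounded. So $-\omega H$ is positive definite as well. Both conditions are open. ∎

### 3.4. Shape-changing collisions

For $N=1$, formula (17) reads $\tilde U=(X\bar\chi-\bar X\chi)/\Omega_{12}$. Its intensity is proportional to

$$\operatorname{sech}^2\xi\,\big[1-\varrho\cos(2\arg X-\vartheta_0)\big],\qquad \varrho=\frac{|\chi\chi^T|}{|\chi|^2}.$$

The crest is uniform, as in (9), only when $\chi$ is a multiple of $(1,\pm i)$. Otherwise it is a periodic chain of peaks.

Now let $N=2$ and $|P_1|\neq|P_2|$, so that the crests cross. Along the first crest, $|X_2|$ runs from $0$ to $\infty$. Eliminating the indices $2$ and $4$ from (17) gives

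$$\tilde U=\frac{X_2\bar\chi_2-\bar X_2\chi_2}{\Omega_{24}}+\frac{X'\bar\chi'-\bar X'\chi'}{\Omega'},$$

where $\Omega'=\Omega_{13}-(\Omega_{12}\Omega_{34}+\Omega_{14}\Omega_{23})/\Omega_{24}$ and

$$X'=X_1+\frac{\Omega_{12}\bar X_2-\Omega_{14}X_2}{\Omega_{24}},\qquad \chi'=\chi_1+\frac{\Omega_{12}\bar\chi_2-\Omega_{14}\chi_2}{\Omega_{24}}.$$

At both ends of the crest the first term of $\tilde U$ vanishes, and $\Omega'$ becomes a function of $|X_1|$ alone. As $|X_2|\to\infty$,

$$X'\to\frac{(\lambda_1-\lambda_2)(\lambda_1-\bar\lambda_2)}{(\lambda_1+\lambda_2)(\lambda_1+\bar\lambda_2)}X_1,\qquad \chi'\to\chi_1 .$$

Write $\chi_1=a_1\chi_2+a_2\bar\chi_2$. As $X_2\to0$, we have $X'\to X_1$ and

$$\chi'\to a_1\frac{\lambda_1-\lambda_2}{\lambda_1+\bar\lambda_2}\,\chi_2+a_2\frac{\lambda_1-\bar\lambda_2}{\lambda_1+\lambda_2}\,\bar\chi_2 .\tag{18}$$

The two multipliers in (18) are nonzero. They differ because $\lambda_2^2\neq\bar\lambda_2^2$.

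Take $\chi_1=\frac12(1,i)$, and take $\chi_2$ close to it but not proportional to it, within the range of Proposition 3. Then (18) is not a multiple of $(1,\pm i)$. We thus have a bounded solution in which **a uniform sech soliton of [1] leaves the crossing as a chain of peaks**. This resembles the shape-changing collisions of the Manakov system [17], although (1) has only one complex field.

## 4. Dark Multi-Soliton Solutions

Equation (1) is invariant under $q\mapsto e^{iny}q(x-nt,y,t)$ and under $q\mapsto\sqrt a\,q(x,ay,at)$ with $a>0$. We may therefore take the background to be $q_0=\frac12e^{ip(x+t)}$. For $q=q_0\,g/f$ with $f$ real, the bilinear form of (1) is

$$(iD_t+ipD_y+D_xD_y)\,g\cdot f=0,\qquad D_xD_y\,f\cdot f=p(|g|^2-f^2)+\operatorname{Im}(\bar gg_x).\tag{19}$$

The second equation says that $4J=p+2(\log f)_{xy}$. Given the second equation, the first is equivalent to (1).

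Substitution shows that $f=1+e^\xi$, $g=1+e^{\xi+2i\phi}$ is a solution when

$$\begin{gathered}\xi=kx+l(y-pt)+lzt+\xi^0,\qquad e^{i\phi}=\frac{z+ik}{\sqrt\rho},\\ \rho=k^2+z^2,\qquad l=\frac{k(z-2p)}{\rho}.\end{gathered}\tag{20}$$

Here $k>0$ and $z\in\mathbb R$ are free, and $z=0$ gives the tanh soliton of [1]. The velocity of the soliton along the $x$ axis is

$$c=-\frac{(z-p)(z-2p)}{\rho}.\tag{21}$$

For distinct pairs $(k_j,z_j)$, a dark N-soliton solution in Hirota form is a solution of (19), for all phases $\xi_j^0$, with

$$f=\sum_I\Big(\prod_{i<j\in I}A_{ij}\Big)e^{\xi_I},\qquad g=\sum_I\Big(\prod_{i<j\in I}A_{ij}\Big)e^{\xi_I+2i\phi_I}.\tag{22}$$

The $A_{ij}$ are real constants, and the subscript $I$ again denotes a sum over a subset of $\{1,\dots,N\}$.

### 4.1. The collision condition

The coefficients of $e^{\xi_1+\xi_2}$ in (19) give $A_{12}F_++F_-=0$ and $A_{12}G_++G_-=0$. With $k_\pm=k_1\pm k_2$, and likewise for $l$ and $\phi$,

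$$\begin{aligned}F_\pm&=k_\pm l_\pm\cos\phi_\pm-(l_1z_1\pm l_2z_2)\sin\phi_\pm,\\ G_\pm&=k_\pm l_\pm-k_\pm\sin\phi_\pm\cos\phi_\pm+2p\sin^2\phi_\pm .\end{aligned}$$

We call the pair resonant if $F_+=G_+=0$. Put $a_j=z_j-p$ and $b_j=z_j-2p$. Inserting (20) gives

$$\begin{aligned}F_\pm&=\pm\frac{k_1k_2}{\sqrt{\rho_1\rho_2}}\Big[\Big(\frac{b_1}{\rho_1}+\frac{b_2}{\rho_2}\Big)(z_1z_2\mp k_1k_2)-(b_1+b_2)\Big],\\ G_\pm&=\mp\frac{2k_1k_2}{\rho_1\rho_2}\Big[(a_1+a_2)(z_1z_2\mp k_1k_2)-(a_1\rho_2+a_2\rho_1)\Big].\end{aligned}$$

A common solution $A_{12}$ requires $F_+G_-=F_-G_+$. Since $k_1k_2\ne0$, this means

$$0=\Big(\frac{b_1}{\rho_1}+\frac{b_2}{\rho_2}\Big)(a_1\rho_2+a_2\rho_1)-(a_1+a_2)(b_1+b_2)=(\rho_1-\rho_2)(c_1-c_2).\tag{23}$$

The same holds for every pair. By the argument at the end of Section 3.1, either all $\rho_j$ are equal or all $c_j$ are equal.

### 4.2. The two families

Suppose first that $\rho_j=\rho$ for all $j$. Take $\sigma=1/\rho$ and $b=\sigma p^2+\frac12$ in (2), which is then defocusing. We use the classical description of its dark N-solitons [15]. They are the reflectionless potentials of the form (22) with

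$$A_{ij}=\frac{\sin^2\frac12(\phi_i-\phi_j)}{\sin^2\frac12(\phi_i+\phi_j)},\qquad |q|^2=\tfrac14-\sigma(\log f)_{xx},$$

and both flows in (2) translate each $\xi_j$ at its one-soliton rate. These functions solve (1). Integrating the conservation law $(|q|^2)_y=-2\sigma J_x$ from $x=-\infty$ gives $4J=p+2(\log f)_{xy}$. Hence (19) holds.

Suppose next that $c_j=c$ for all $j$. The background has the form (3) with $U^\pm=\frac12e^{\pm i(px-cy)}$ and $\omega=-p(c+1)$. System (5) has the solutions

$$\psi=E(\gamma)=e^{\gamma x+pcy/\gamma},\qquad \chi^\pm=\frac{\pm2ip}{\gamma\pm ip}\,\psi\,U^\pm,\qquad \lambda(\gamma)=\frac{pc}{\gamma}+\frac{p\gamma}{\gamma^2+p^2}.\tag{24}$$

Choose $\alpha_j,\beta_j\in\mathbb C$ with $\beta_j-\alpha_j=k_j$ and $\alpha_j\beta_j=p(z_j-p)$. Then $(\alpha_j^2+p^2)(\beta_j^2+p^2)=p^2\rho_j$. Assume for the moment that $p$, $\alpha_j$ and $\beta_j$ are nonzero. Equation (21) is then equivalent to $\lambda(\alpha_j)=\lambda(\beta_j)$. Call this common value $\lambda_j$, and assume also that $\lambda_i+\lambda_j\neq0$ for all $i,j$.

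Let $N$ be even, and apply (8) with $\psi_j=E(\alpha_j)+d_jE(\beta_j)$, where the $d_j$ are constants. Put

$$\Sigma(\gamma,\gamma')=\frac{\gamma'-\gamma}{\gamma'+\gamma}.$$

Each $\Omega_{ij}$ is a constant linear combination of products $E(\gamma)E(\gamma')$. Since $M_x=2\Psi\Psi_x^T$, each such product carries the factor $\Sigma(\gamma,\gamma')$. In the column $G^\pm-\Psi U^\pm$, each $E(\gamma)$ carries the factor $\Sigma(\gamma,\pm ip)U^\pm$.

We expand the Pfaffians by multilinearity and use Schur's identity [16],

$$\operatorname{Pf}\big(\Sigma(\gamma_i,\gamma_j)\big)=\prod_{i<j}\Sigma(\gamma_i,\gamma_j).$$

For the bordered Pfaffian, the two extra nodes are $\pm ip$ and $\infty$. The result is

$$\tau=\sum_\gamma t_\gamma,\qquad \tau\tilde U^\pm=U^\pm\sum_\gamma t_\gamma\prod_j\Sigma(\gamma_j,\pm ip),\qquad t_\gamma=\prod_{i<j}\Sigma(\gamma_i,\gamma_j)\prod_jE(\gamma_j)\prod_{\gamma_j=\beta_j}d_j .$$

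The sums run over all choices $\gamma_j\in\{\alpha_j,\beta_j\}$.

Divide each sum by its term with all $\gamma_j=\alpha_j$. After $x\mapsto x-ct$, the ratio $E(\beta_j)/E(\alpha_j)$ is a multiple of $e^{\xi_j}$. Also $\Sigma(\beta_j,\pm ip)/\Sigma(\alpha_j,\pm ip)=e^{\pm2i\phi_j}$. We obtain (22) with

$$A_{ij}=\frac{\Sigma(\alpha_i,\alpha_j)\,\Sigma(\beta_i,\beta_j)}{\Sigma(\alpha_i,\beta_j)\,\Sigma(\beta_i,\alpha_j)}.\tag{25}$$

The constant factors left in $\tilde U^+$ and $\tilde U^-$ are reciprocal, so they can be dropped without affecting (4). Theorem 1 now gives both equations (19), with $\bar g$ read as $g$ with $\phi_j$ replaced by $-\phi_j$. For odd $N$, add one more soliton and set its exponential to zero.

It remains to remove the temporary assumptions. The identities just proved are algebraic and hold for complex parameters. Perturb $(p,c)$ to generic values, and move each $(k_j,z_j)$ to a nearby generic point of the perturbed conic (21). The assumptions then hold, because $\lambda(\gamma)$ takes each value at most three times. Near a nonresonant configuration, $A_{ij}$ equals $-F_-/F_+$ or $-G_-/G_+$. It is therefore continuous there and real at the original configuration, so (19) passes to the limit.

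**Theorem 4.** *If $N\geq2$ distinct dark solitons (20) form a solution (22), then all $\rho_j$ are equal or all $c_j$ are equal. Conversely, each of these conditions gives such a solution, provided that no pair is resonant.*

### 4.3. Bounded solutions and Y-shaped resonance

If all $A_{ij}\geq0$, then $f>0$ and $|q|\le\frac12$. This occurs in the new family for every $N$. Indeed, take $p>0$ and $0<c<\frac18$. The condition $\lambda'(\gamma)=0$ reads $c=s(1-s)/(1+s)^2$ with $s=\gamma^2/p^2$. So $\lambda$ has a local minimum and a local maximum on $\gamma>0$. Levels just below the maximum give nested pairs

$$0<\alpha_1<\dots<\alpha_N<\beta_N<\dots<\beta_1,$$

and for these all the coefficients (25) are positive.

For the same $p$ and $c$, every level between the two extrema has three positive roots $\gamma_1,\gamma_2,\gamma_3$. Theorem 1 with $L=1$ and $\psi=\sum_jE(\gamma_j)$ gives

$$q=\frac12e^{ip(x+t)}\,\frac{\displaystyle\sum_{j=1}^3\frac{\gamma_j-ip}{\gamma_j+ip}\,E_j}{E_1+E_2+E_3},\qquad E_j=\exp\Big[\gamma_j(x-ct)+\frac{pc}{\gamma_j}\,y\Big].\tag{26}$$

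An explicit choice is $p=\sqrt{11}$, $c=\frac1{10}$ and $\gamma_j=j$. For all three roots $\lambda(\gamma_j)=11p/60$.

The solution (26) is smooth and bounded. The three vectors $(\gamma_j,pc/\gamma_j)$ are not collinear, so each $E_j$ dominates in one sector of the plane. The sectors are separated by three dark solitons meeting at a single vertex. This is a **resonant Y-shaped soliton**, like those found by Miles for shallow water [18]. Nothing similar occurs in the NLS family, where $0<A_{ij}<\infty$ for distinct solitons.

## 5. Solitons on Jacobi Elliptic Backgrounds

The travelling waves of [1] with $klp\neq0$ are $q=u(\varepsilon)e^{i(px+ny-rt)}$. Here $\varepsilon=kx+ly-(kn+lp)t$, and $u$ satisfies

$$u''=h_2u+2h_4u^3,\qquad u'^2=h_0+h_2u^2+h_4u^4,\qquad h_2=\frac{np-r}{kl},\quad h_4=-\frac{2p}{kl}.$$

Put $s=p/k$. These waves have the form (3) with

$$c=n+ls,\qquad \omega=-kl(h_2+s^2),\qquad U^\pm=u(kx+ly)\,e^{\pm i\theta},\qquad \theta=s(kx-ly).$$

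To solve (5) on this background, put $\mu=\lambda/l$ and let $\nu$ be a root of the cubic

$$(2\mu\nu+\mu^2-s^2-h_2)(\nu^2+s^2)=h_0h_4,\tag{27}$$

with $E=\nu^2+s^2\neq0$. Define

$$\beta=\mu+\nu,\qquad w=\frac{\beta u-u'}{E-h_4u^2},\qquad v=\beta+h_4uw .$$

Equation (27) says that $\beta^2=E+h_2+h_0h_4/E$. Hence $\beta^2u^2-u'^2=(E-h_4u^2)(u^2-h_0/E)$. From this and the equation for $u''$ we get

$$(\beta u+u')w=u^2-\frac{h_0}{E},\qquad u'=vu-Ew,\qquad w'=u-vw.\tag{28}$$

Now set

$$\psi=\exp\Big[\nu(kx-ly)+\int^{kx+ly}v\,d\varepsilon\Big],\qquad \chi^\pm=\psi\,e^{\pm i\theta}\big(u-(\nu\mp is)w\big).\tag{29}$$

The last two relations in (28) give $\chi_x=2\psi U_x$ and $\chi_y=2\psi_yU$. Since $2s=-lh_4$, we also have

$$2[U,\chi]=-lh_4uw\,\psi,\qquad 2[U_x,\chi]=-klh_4(u'w-u^2+\nu uw)\,\psi .$$

The first expression equals $\lambda\psi-\psi_y$ by the definition of $v$. The second equals $\lambda\psi_x+\omega\psi$ by the first relation in (28). Thus (29) solves (5), and Theorem 1 gives explicit $L$-fold solutions on every one of these backgrounds.

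For $L=1$, combine the roots $\nu_j$ that belong to one real $\mu\neq0$, with constants $d_j>0$. This gives

$$\tilde U^+=e^{i\theta}\,\frac{\sum_jd_j(\nu_j-is)\,w_j\psi_j}{\sum_jd_j\psi_j}.\tag{30}$$

For periodic $u$, this solution is smooth and bounded if the $\nu_j$ are real and $E_j-h_4u^2>0$. Where one $\psi_j$ dominates, (30) is again an elliptic wave, with its own phase. The solution therefore describes periodic domains joined along line defects.

Three such roots exist for every cn, dn and sn profile, for an open set of values of $s$. Note that $s$ can be varied with $h_0,h_2,h_4$ fixed, by adjusting $p$, $l$ and $r$. At $\mu=0$, equation (27) gives $E=-h_0h_4/(s^2+h_2)$.

* **cn waves** ($h_4<0<h_0$). Take $s^2$ slightly larger than $\max(0,-h_2)$. Then $E>s^2$, so there are two simple real roots at $\mu=0$. They persist for small $\mu\ne0$, and a third, large real root appears. The inequality $E_j-h_4u^2>0$ is automatic.
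* **sn waves** ($h_0,h_4>0>h_2$). Take $s^2$ slightly smaller than $-h_2$ and argue in the same way. All three $E_j$ are large, so the inequality holds.
* **dn waves** ($h_0,h_4<0$). At $s=0$ there are three simple real roots when $(\mu^2-h_2)^3>27\mu^2h_0h_4$, which holds for large $\mu$. They persist for small $s\neq0$, and the inequality is again automatic.

## 6. Doubly Localized Solutions

The bright waves above extend along lines, and the rational lump of [1,2] sits on a nonzero background. We now show that a uniformly moving wave cannot be localized in both directions on the zero background, even if its shape changes in time. For travelling waves of nonelliptic Schrödinger equations with other nonlinearities, results of this kind are due to Ghidaglia and Saut [19].

**Theorem 5.** *Let $q\in C^2(\mathbb R^3)$ solve (1). Suppose that, for some $c\in\mathbb R$, some $\delta>0$ and some continuous function $Y$,*

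$$|q|+|q_x|\le C\big(1+|x-ct|+|y-Y(t)|\big)^{-1-\delta}\qquad\text{for all }x,y,t.$$

*Then $q\equiv0$.*

*Proof.* By the first symmetry in Section 4 we may take $c=0$. Let $\hat q(x,\zeta,t)=\int e^{-i\zeta y}q\,dy$. The decay assumption justifies transforming (1), which gives

$$\hat q_t+\zeta\hat q_x=4i\,\widehat{Jq},\qquad |\hat q|\le C_1(1+|x|)^{-\delta}.$$

The function $m(x)=\sup_t\int|q|^2dy$ is bounded, and $|\widehat{Jq}|\le C(1+|x|)^{-1-\delta}m(x)$.

For $\zeta\neq0$, follow the characteristic to $x=+\infty$, forwards or backwards in time according to the sign of $\zeta$. This gives

$$|\hat q(x,\zeta,t)|\le\frac{I(x)}{|\zeta|},\qquad I(x)=4C\int_x^\infty(1+|x'|)^{-1-\delta}m(x')\,dx'.$$

By Plancherel's theorem,

$$2\pi m(x)\le\int\min\Big(C_1,\frac{I(x)}{|\zeta|}\Big)^2d\zeta=4C_1I(x).$$

The weight in $I$ is integrable, so Gronwall's inequality gives $m\equiv0$. ∎

This excludes the exponentially decaying moving lump sought in [4].

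The zero background is essential. For any smooth real function $F<1$, direct substitution shows that

$$q=e^{i(c+2)y}\,\frac{\sinh2y+iF(x-ct)}{\cosh2y-F(x-ct)}$$

solves (1), with $J=F'\sinh2y/(\cosh2y-F)^2$. This is the Akhmediev breather [20] with its $x$ dependence replaced by an arbitrary function, in the manner of [9]. If $F$ decays exponentially, it is an exponentially localized hump of arbitrary height moving along a dark stripe.

## 7. Conclusions

We have answered the multi-soliton question raised in [1]. For bright solitons and for dark solitons in Hirota form, the two-body condition has exactly two factors, given in (16) and (23). Each factor extends to all $N$. One gives the known NLS solutions, and the other gives steadily translating Pfaffian patterns.

The steady family contains bounded bright and dark N-solitons for every $N$. Its Darboux transformation also produces shape-changing collisions, Y-shaped resonances, and line defects on all three elliptic backgrounds of [1]. On the zero background, uniformly moving dromions and doubly localized breathers do not exist.

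Our regularity conditions are sufficient, and we have not shown that they are necessary. The stability of the new solutions, and the outcome of collisions outside the two families, remain open.
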